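\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Wh}{\mathscr{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cj}[1]{{}^{\sigma}#1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
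\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Period Relations for $\GL(n+1)\times\GL(n)$\\ by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the period relations between the critical values of Rankin--Selberg $L$-functions for $\GL(n+1)\times\GL(n)$ in balanced weight. It is unconditional, applies to every number field, and gives equivariance under all of $\Aut(\CC)$. One explicit element of the rational enveloping algebra acts on the Kirillov model as the determinant times the power of $2\pi i$ predicted by Deligne. The argument of Wigner's lemma moves this element to the coefficient system, where it acts rationally. No archimedean integral has to be evaluated.
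\end{abstract}

\tableofcontents

\section*{Introduction}

By Euler's formula, each of the numbers $\zeta(4),\zeta(6),\dots$ is a rational multiple of $(2\pi i)^2$ times the preceding even value. Manin and Shimura found relations of the same kind for modular forms, and Hida \cite{Hida} for $\GL(2)$ over any number field. Deligne's Conjecture \cite{Deligne} predicts them for all motives.

Let $F$ be a number field and $n\geq1$, and put
\[
r=[F:\QQ],\qquad m=\frac{n(n+1)}{2}.
\]
Let $\Pi_1$ and $\Pi_2$ be regular algebraic cuspidal representations of $\GL_{n+1}(\A_F)$ and $\GL_n(\A_F)$, and let $\Pi=\Pi_1\widehat\otimes\Pi_2$. For a Hecke character $\chi$ of finite order, $L(s,\Pi\otimes\chi)$ denotes the finite part of the Rankin--Selberg $L$-function of $\Pi_1\times(\Pi_2\otimes\chi)$. For a critical point $\frac12+k$ we set
\[
L^*(k,\Pi,\chi)=\frac{L(\frac12+k,\Pi\otimes\chi)}{G(\overline\chi)^{m}\,(2\pi i)^{krm}},
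\]
where $G(\overline\chi)$ is a Gauss sum. The \emph{signature} of $(k,\chi)$ is the character $\sgn^k\chi_\infty$ of $\pi_0(F_\infty^\times)$, where $\sgn$ is the sign of the norm. It is also written $(-1)^k\sgn\chi$.

\begin{introtheorem}\label{thm:main}
Suppose that $\Pi$ has balanced weight. There are periods $\Omega_\varepsilon(\Pi')\in\CC^\times$, indexed by the characters $\varepsilon$ of $\pi_0(F_\infty^\times)$ and the $\Aut(\CC)$-conjugates $\Pi'$ of $\Pi$, with the following property. If $\frac12+k$ is critical, $\chi$ has finite order and $\varepsilon$ is the signature of $(k,\chi)$, then
\[
\sigma\left(\frac{L^*(k,\Pi,\chi)}{\Omega_\varepsilon(\Pi)}\right)
=\frac{L^*(k,\cj\Pi,\cj\chi)}{\Omega_\varepsilon(\cj\Pi)}
\qquad\text{for all }\sigma\in\Aut(\CC).
\]
In particular, $L^*(k,\Pi,\chi)/\Omega_\varepsilon(\Pi)\in\QQ(\Pi_1,\Pi_2,\chi)$.
\end{introtheorem}

The method of modular symbols \cite{KMS,Mahnkopf,KS,Raghuram}, together with Sun's non-vanishing theorem \cite{Sun}, gives such a statement for each $k$ separately. The resulting period contains an archimedean factor $p_k$, of which Sun's theorem says only that it is non-zero. The problem is to compare the $p_k$ for different $k$.

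Januszewski \cite{Jan} obtained Theorem \ref{thm:main}, over an auxiliary number field $\QQ_K$, from rational structures on cohomologically induced modules. For $n\geq3$, and for $n=2$ when $F$ has a complex place, he assumed one of two conjectures on archimedean test vectors. He has recently established the first of them for balanced weights over totally real and CM fields, using $\mathcal D$-modules \cite{Jan26}. Li, Liu and Sun \cite{LLS} proved the period relations unconditionally; see also \cite{JLS}. They use translation functors to reduce to trivial coefficients. To follow the zeta integrals through the translation, they rely on a comparison with open orbit integrals on principal series \cite{LLSS}. Over totally imaginary fields, Hara, Miyazaki and Namikawa \cite{HMN} compute the archimedean factors from explicit formulas of Ishii and Miyazaki \cite{IM}.

Thus the theorem is known, and our contribution is its proof. The model is the formula
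\[
2\pi i\int_0^{i\infty}e^{2\pi iz}z^{k+1}\,dz=-(k+1)\int_0^{i\infty}e^{2\pi iz}z^{k}\,dz,
\]
which compares consecutive periods for $\GL(2)$ without computing either. For general $n$, the role of $d/dz$ is played by an element $D$ of the enveloping algebra with three properties.
\begin{enumerate}
\item It is defined over $\QQ$, and $\GL(n)$ acts on it by the norm $\Nm$ of the determinant (Lemma \ref{lem:D}).
\item It multiplies the restriction of any Whittaker function to $\GL(n)$ by $(2\pi i)^{rm}\Nm$ (Proposition \ref{prop:whittaker}).
\item In the period of a cocycle, it can be moved from the representation to the coefficient system (Proposition \ref{prop:parts}).
\end{enumerate}
These give $p_k=(2\pi i)^{rm}p_{k+1}$ at once. Their proofs use only the Poincar\'e--Birkhoff--Witt theorem and the comparison theorem for projective resolutions, and they do not distinguish real from complex places. They take the place of the rational models and test vectors of \cite{Jan}, and of the translation functors and open orbit integrals of \cite{LLS}. We make no assertion about the conjectures or the fields of definition studied in \cite{Jan}.

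The element $D$ is built from a lift of the classical semi-invariant $\det(A^{n-1}b,\dots,Ab,b)$ of the affine group, for which see Ra\"is \cite{Rais}. Property 3 adapts the idea of Wigner's lemma \cite[I.4]{BW} from central elements to semi-invariants. The global argument is the usual one of \cite{KMS,Mahnkopf,RS,Raghuram}, which we write out in the form we need. We quote the basic theory of Rankin--Selberg integrals, the standard description of cuspidal cohomology, and Sun's theorem at a single critical point. All three also underlie \cite{Jan} and \cite{LLS}.

\section{Notation and setup}

\subsection{Algebraic groups}

Let $\A=\RR\times\A_f$ be the ring of adeles of $\QQ$. Put
\[
G=\Res_{F/\QQ}(\GL_{n+1}\times\GL_n),\qquad H=\Res_{F/\QQ}\GL_n,
\]
with $H$ embedded by $h\mapsto(\diag(h,1),h)$. Characters of the ideles are viewed as characters of $H(\A)$ through the determinant. The character $\Nm=N_{F/\QQ}\circ\det$ of $H$ is defined over $\QQ$, and $\Nm=\sgn\cdot|\cdot|$ on $H(\RR)$.

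Let $K\subseteq G(\RR)$ be the standard maximal compact subgroup and $L=K\cap H(\RR)$. Then $\pi_0(L)=\pi_0(F_\infty^\times)$. Let $\widetilde K$ be the product of $K$ with the real points of the maximal $\QQ$-split central torus of $G$. A superscript $0$ denotes the identity component, and $\lieg,\lieh,\liek,\liel$ are the complexified Lie algebras. We put $d=\dim\lieh/\liel$ and fix a real generator
\[
w_0\in\textstyle\bigwedge^d(\lieh/\liel)\subseteq\bigwedge^d(\lieg/\liek).
\]
The group $\pi_0(L)$ acts on $w_0$ by a character $\mathcal L$.

\subsection{Additive characters and Gauss sums}

Let $\psi$ be the character of $F\backslash\A_F$ with $\psi_\infty(x)=e^{2\pi i\Tr x}$. On the upper triangular unipotent subgroup $N\subseteq G$ we use the character
\[
\psi(x,y)=\psi\Big(\sum_j x_{j,j+1}-\sum_j y_{j,j+1}\Big).
\]
It is trivial on $N_H=N\cap H$.

If $\chi$ has finite order and conductor $\mathfrak f$, choose a finite idele $y$ generating the product of $\mathfrak f$ with the different, and put
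\[
G(\chi)=\sum_x\chi(x/y)\psi(x/y)\neq0,
\]
where $x$ runs over $\widehat{\mathcal O}_F^\times$ modulo $\mathfrak f$. For $\sigma\in\Aut(\CC)$ there is $t_\sigma\in\widehat\ZZ^\times$ such that $\sigma(\psi(x))=\psi(t_\sigma x)$ for all finite adeles $x$. Put $\cj\chi=\sigma\circ\chi$, and note that $\cj\chi_\infty=\chi_\infty$. Substituting $t_\sigma x$ for $x$ gives
\begin{equation}\label{eq:gauss}
\sigma(G(\overline\chi))=\cj\chi(t_\sigma)\,G(\overline{\cj\chi}).
\end{equation}
Any non-zero normalization of Gauss sums satisfying \eqref{eq:gauss} would serve equally well.

\subsection{Weights and conjugates}

The \emph{weight} of $\Pi$ is the irreducible algebraic representation $M$ of $G_\CC$ for which
\[
H^\bullet(\lieg,\widetilde K^0;\Pi_\infty\otimes M^\vee)\neq0.
\]
For $k\in\ZZ$ put
\[
M_k=\{u\in M\mid hu=\Nm(h)^{-k}u\text{ for all }h\in H(\CC)\}.
\]
The weight is \emph{balanced} if some $M_k$ is non-zero. We assume this throughout. We say that $\frac12+k$, or simply $k$, is \emph{critical} if $L(\frac12+s,\Pi_\infty)$ and $L(\frac12-s,\Pi_\infty^\vee)$ are finite at $s=k$.

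Let $\cj M=M\otimes_{\CC,\sigma}\CC$. The $\sigma$-linear bijection $u\mapsto\cj u$ from $M$ to $\cj M$ commutes with $G(\QQ)$ and with the $\QQ$-algebra $U(\Lie G)$. It maps $M_k$ onto $(\cj M)_k$, so $\cj M$ is balanced too.

We use the following results of Clozel \cite[Proposition 3.1, Th\'eor\`eme 3.13, Lemme 4.9]{Clozel}. The representation $\Pi_\infty$ is essentially tempered. The twist $\Pi_f\otimes_{\CC,\sigma}\CC$ is the finite part of a regular algebraic cuspidal representation $\cj\Pi$ of weight $\cj M$. The field of rationality $\QQ(\Pi_1,\Pi_2)$ is a number field, and $\cj\Pi=\Pi$ whenever $\sigma$ fixes it pointwise.

\section{A semi-invariant over $\QQ$}

\subsection{Construction}

Let $E=(E_{ij})$ be the $(n+1)\times(n+1)$ matrix whose entries are the standard generators of $U(\gl_{n+1})$, and let $E^a$ be its $a$-th power. Define
\[
\Delta=\sum_{\tau\in S_n}\operatorname{sign}(\tau)\,
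(E^n)_{\tau(1),n+1}\,(E^{n-1})_{\tau(2),n+1}\cdots E_{\tau(n),n+1}.
\]
For $n=1$ this is $E_{12}$. The Lie algebra $\lieg$ has one direct factor $\gl_{n+1}(\CC)$ for each embedding $\iota:F\to\CC$. Let $\Delta_\iota$ be the corresponding copy of $\Delta$. These copies commute, and we put
\[
D=\prod_\iota\Delta_\iota\in U(\lieg).
\]

\begin{lemma}\label{lem:D}
The element $D$ lies in $U(\Lie G)$, and $\Ad(h)D=\Nm(h)D$ for $h\in H(\CC)$. In particular $DM_{k+1}\subseteq M_k$, and $\cj{(Du)}=D\,\cj u$ for $u\in M$.
\end{lemma}

\begin{proof}
The group $\Aut(\CC)$ acts on $U(\lieg)=U(\Lie G)\otimes_\QQ\CC$ and permutes the $\Delta_\iota$. Hence $D$ is rational. For $g\in\GL_{n+1}(\CC)$ we have
\[
\Ad(g)(E^a)_{ij}=\sum_{p,q}g_{pi}\,(g^{-1})_{jq}\,(E^a)_{pq}.
\]
This is clear for $a=1$, and follows for all $a$ by matrix multiplication. For $g=\diag(h,1)$ it says that the elements $(E^a)_{i,n+1}$, $1\leq i\leq n$, transform like the standard basis of $\CC^n$. Thus $\Delta$ is the image of an alternating tensor under an equivariant map $(\CC^n)^{\otimes n}\to U(\gl_{n+1})$, and it transforms by $\det h$.
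\end{proof}

\subsection{Whittaker functions}

A \emph{Whittaker function} is a smooth function $W$ on $G(\RR)$ with $W(xg)=\psi(x)W(g)$ for $x\in N(\RR)$. The group $G(\RR)$ and the algebra $U(\lieg)$ act on such functions by right translation.

\begin{proposition}\label{prop:whittaker}
For every Whittaker function $W$ and every $h\in H(\RR)$,
\[
(DW)(h)=(2\pi i)^{rm}\,\Nm(h)\,W(h).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:D}, $(DW)(h)=\Nm(h)\,(D(hW))(1)$. So it suffices to prove $(\Delta_\iota W)(1)=(2\pi i)^mW(1)$ for all $\iota$ and all $W$. We work in the factor $\iota$. The trace on $F\otimes\CC=\prod_\iota\CC$ is the sum of the coordinates, so every Whittaker function satisfies
\begin{equation}\label{eq:dpsi}
(E_{j,j+1}W)(1)=2\pi i\,W(1),\qquad (E_{jl}W)(1)=0\quad\text{if }l\geq j+2.
\end{equation}

Grade $U(\gl_{n+1})$ by giving $E_{jl}$ the \emph{height} $l-j$. Each monomial in the expansion of $\Delta$ has $n+\dots+1=m$ factors and has height $\sum_{j=1}^n(n+1-j)=m$. Order the generators by decreasing height and write $\Delta$ in the corresponding Poincar\'e--Birkhoff--Witt basis. Only monomials of height $m$ with at most $m$ factors occur.

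If the leftmost factor of such a monomial has height at least $2$, the monomial contributes $0$ by \eqref{eq:dpsi}. Otherwise all its factors have height at most $1$. Then there are exactly $m$ of them, all of height $1$, and the monomial contributes $(2\pi i)^mW(1)$.

It remains to sum the coefficients of the monomials of this second kind. Since they have $m$ factors, their coefficients can be computed as if the $E_{jl}$ commuted. The sum is therefore obtained by substituting for $E$, in the definition of $\Delta$, the matrix $J$ with ones on the superdiagonal and zeros elsewhere. As $(J^{n+1-j})_{l,n+1}=\delta_{jl}$, the sum is $1$.
\end{proof}

\subsection{Integration by parts}

Let $V$ be a $(\lieg,K^0)$-module. We view a $q$-cochain of $(\lieg,K^0)$ with values in $V\otimes M^\vee$ as a $K^0$-linear map $\bigwedge^q(\lieg/\liek)\otimes M\to V$. Since $(\lieh,\liel)$ is a symmetric pair, all differentials vanish in the cochain complex of $(\lieh,L^0)$ with trivial coefficients.

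\begin{proposition}\label{prop:parts}
Let $\omega:\bigwedge^d(\lieg/\liek)\otimes M\to V$ be a cocycle, let $\lambda:V\to\Nm^{-k}$ be an $(\lieh,L^0)$-linear functional, and let $u\in M_{k+1}$. Then
\[
\lambda\big(D\,\omega(w_0\otimes u)\big)=\lambda\big(\omega(w_0\otimes Du)\big).
\]
\end{proposition}

\begin{proof}
Let
\[
P_q=U(\lieg)\otimes_{U(\liek)}\textstyle\bigwedge^q(\lieg/\liek),\qquad
Q_q=U(\lieh)\otimes_{U(\liel)}\bigwedge^q(\lieh/\liel)
\]
be the standard projective resolutions of $\CC$ as a $(\lieg,K^0)$-module and as an $(\lieh,L^0)$-module \cite[I.2]{BW}. Let $j:Q_\bullet\to P_\bullet$ be the natural chain map. With the diagonal action, $P_\bullet\otimes M$ is a resolution of $M$. The cocycle $\omega$ extends to a $(\lieg,K^0)$-linear map $\omega:P_d\otimes M\to V$ with $\omega\partial=0$.

Consider the maps
\[
\alpha,\beta:\ Q_\bullet\otimes\Nm^{-k}\to P_\bullet\otimes M,\qquad
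\alpha(x)=D\big(j(x)\otimes u\big),\quad\beta(x)=j(x)\otimes Du.
\]
Both are $(\lieh,L^0)$-linear by Lemma \ref{lem:D}. The differential and the augmentation of $P_\bullet\otimes M$ are $\lieg$-linear, so they commute with $D$. Hence $\alpha$ and $\beta$ are chain maps lifting the same map $\Nm^{-k}\to M$, $1\mapsto Du$. Their source consists of projectives and their target is a resolution. Therefore $\alpha-\beta=\partial s+s\partial$ for an $(\lieh,L^0)$-linear homotopy $s$.

In degree $d$ we get $\lambda\omega\alpha-\lambda\omega\beta=(\lambda\omega s)\partial$. The right hand side is a coboundary with trivial coefficients, so it is zero. Evaluate at $1\otimes w_0$ and use that $\omega$ commutes with $D$.
\end{proof}

\section{Rankin--Selberg convolutions}

\subsection{The archimedean zeta integral}

From now on $V$ is the space of $K$-finite vectors in the Whittaker model of $\Pi_\infty$. For $W\in V$ and a character $\delta$ of $\pi_0(F_\infty^\times)$, put
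\[
\Psi_\infty(s,\delta,W)=\int_{N_H(\RR)\backslash H(\RR)}W(h)\,\delta(h)\,|h|^s\,dh.
\]
This converges for $\operatorname{Re}s\gg0$ and is the product of $L(\frac12+s,\Pi_\infty\otimes\delta)$ with an entire function \cite[\S2]{Jacquet}. Proposition \ref{prop:whittaker} gives the identity of meromorphic functions
\begin{equation}\label{eq:shift}
\Psi_\infty(s,\delta,DW)=(2\pi i)^{rm}\,\Psi_\infty(s+1,\delta\sgn,W).
\end{equation}

\subsection{The non-archimedean zeta integrals}

At a finite place $v$ of $F$ we define $\Psi_v(s,\chi_v,W)$ by the analogous integral. We give the image of $\GL_n(\mathcal O_v)$ volume $1$, so that all compact open sets have rational volume. Put $X=q_v^{-s}$. By \cite[Theorem 2.7]{JPSS}, as $W$ runs through the Whittaker model of $\Pi_v$, these integrals form the fractional ideal $R_v(X)^{-1}\CC[X^{\pm1}]$. Here $R_v$ is the polynomial with
\[
R_v(0)=1,\qquad R_v(X)^{-1}=L(\tfrac12+s,\Pi_v\otimes\chi_v).
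\]
Put $e_v=R_v\Psi_v$. At almost all $v$ this equals $1$ on the normalized spherical vector. The product of the $e_v$ is thus a linear form $e(s,\chi,\cdot)$ on the Whittaker model $\Wh(\Pi_f)$, and it is non-zero for every $s$.

For $\sigma\in\Aut(\CC)$ let $a_\sigma=\diag(t_\sigma^{-n},\dots,t_\sigma^{-1})\in H(\A_f)$, and put
\[
\cj W(g)=\sigma\big(W(a_\sigma g)\big).
\]
Conjugation by $a_\sigma$ multiplies the superdiagonal entries of $N$ by $t_\sigma^{-1}$. So $W\mapsto\cj W$ is a $\sigma$-linear $G(\A_f)$-isomorphism $\Wh(\Pi_f)\to\Wh(\cj\Pi_f)$; compare \cite{Mahnkopf,RS}.

\begin{lemma}\label{lem:finite}
For $k\in\ZZ$, the non-zero linear form $e^*(k,\chi,\cdot)=G(\overline\chi)^m\,e(k,\chi,\cdot)$ satisfies
\[
\sigma\big(e^*(k,\chi,W)\big)=e^*(k,\cj\chi,\cj W).
\]
\end{lemma}

\begin{proof}
Expand $\Psi_v$ as a Laurent series in $X$ and let $\sigma$ act on the coefficients. On each set $|h|=q_v^{-j}$, a Whittaker function has compact support modulo $N_H$. Each coefficient is therefore a finite sum of values of $W\chi_v$ with rational weights. The substitution $h\mapsto a_\sigma h$ preserves the measure, and $\det a_\sigma=t_\sigma^{-m}$. Hence
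\[
\sigma\Psi_v(\chi_v,W)=\cj\chi_v(t_\sigma)^{-m}\,\Psi_v(\cj\chi_v,\cj W).
\]
It follows that $\sigma$ carries the fractional ideal, and so the polynomial $R_v$, of $(\Pi,\chi)$ to that of $(\cj\Pi,\cj\chi)$. The displayed identity thus holds for the Laurent polynomials $e_v$ as well. Evaluate it at $X=q_v^{-k}\in\QQ$, multiply over $v$, and apply \eqref{eq:gauss}.
\end{proof}

\subsection{The global zeta integral}

Let $\varphi\in\Pi$ be the cusp form with Whittaker function $W_\infty\otimes W$, where $W_\infty\in V$ and $W\in\Wh(\Pi_f)$. For a suitable Haar measure, independent of $\Pi$ and $\chi$, unfolding gives
\begin{equation}\label{eq:unfold}
\int_{H(\QQ)\backslash H(\A)}\varphi(h)\chi(h)|h|^s\,dh
=\Psi_\infty(s,\chi_\infty,W_\infty)\,e(s,\chi,W)\,L(\tfrac12+s,\Pi\otimes\chi).
\end{equation}
The integral converges for all $s$, and the $L$-function is entire \cite{CPS}.

\section{Period relations}

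\subsection{Critical points}

The next lemma is due to Kasten and Schmidt \cite{KS} for $F=\QQ$ and to Raghuram \cite{Raghuram} in general.

\begin{lemma}\label{lem:critical}
The critical integers form a non-empty finite interval. We have $\dim M_k=1$ if $k$ is critical, and $M_k=0$ otherwise. Each $\Psi_\infty(s,\delta,W)$ is holomorphic at the critical integers.
\end{lemma}

\begin{proof}
Let $(\mu^\iota,\nu^\iota)_\iota$ be the highest weight of $M$, and put
\[
x^\iota_{ij}=\mu_i^\iota+\nu_j^\iota+n+2-i-j\qquad(1\leq i\leq n+1,\ 1\leq j\leq n).
\]
By the branching law, $\dim M_k\leq1$, with equality exactly when $\mu^\iota_i\geq-\nu^\iota_{n+1-i}-k\geq\mu^\iota_{i+1}$ for all $\iota$ and all $i\leq n$. Since $x^\iota_{ij}$ decreases in $i$ and in $j$, this condition reads
\begin{equation}\label{eq:interlace}
k+x^\iota_{ij}\geq1\quad\text{for }i+j\leq n+1,\qquad
k+x^\iota_{ij}\leq0\quad\text{for }i+j\geq n+2.
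\end{equation}

The representation $\Pi_\infty$ is essentially tempered and has the infinitesimal character of $M$. At the place defined by $\iota$, the tensor product of the two Langlands parameters therefore restricts to $\CC^\times$ as the sum of the characters $z^a\bar z^b$ with
\[
a=x^\iota_{ij}-\tfrac12,\qquad b=x^{\bar\iota}_{n+2-i,\,n+1-j}-\tfrac12.
\]
Exactly one of these two index pairs has sum at most $n+1$. As \eqref{eq:interlace} holds for some $k$, that pair gives the strictly larger exponent. With $\Gamma_\CC(s)=2(2\pi)^{-s}\Gamma(s)$, we obtain for every $\delta$
\begin{align*}
L(\tfrac12+s,\Pi_\infty\otimes\delta)&=\prod_\iota\prod_{i+j\leq n+1}\Gamma_\CC(s+x^\iota_{ij}),\\
L(\tfrac12-s,\Pi_\infty^\vee\otimes\delta)&=\prod_\iota\prod_{i+j\geq n+2}\Gamma_\CC(1-s-x^\iota_{ij}).
\end{align*}
Both are finite at $s=k$ if and only if \eqref{eq:interlace} holds.
\end{proof}

In particular, all conjugates of $\Pi$ have the same critical integers.

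\subsection{The archimedean period relation}

Fix a character $\varepsilon$ of $\pi_0(F_\infty^\times)$. For critical $k$ put
\[
\lambda_k=\Psi_\infty(k,\varepsilon\sgn^k,\cdot):\ V\to\varepsilon\Nm^{-k}.
\]
This functional is $(\lieh,L)$-linear. Let
\[
\HH(\Pi)=H^d(\lieg,\widetilde K^0;V\otimes M^\vee).
\]
The degree $d$ is the lowest in which this cohomology is non-zero, and $\HH(\Pi)$ is the regular representation of $\pi_0(L)$. This is \cite[Lemme 3.14]{Clozel} combined with the K\"unneth formula; see also \cite[\S1]{Sun}. Write $\HH_\varepsilon(\Pi)$ for the line on which $\pi_0(L)$ acts by $\varepsilon\mathcal L$.

Let $u\in M_k$. The number $\lambda_k(\omega(w_0\otimes u))$ depends only on the class of the cocycle $\omega$ in $\HH(\Pi)$, because coboundaries of $(\lieh,L^0)$ with trivial coefficients vanish. As a linear form in $\omega$ it transforms by $\varepsilon\mathcal L$ under $\pi_0(L)$. So it vanishes on every eigenline other than $\HH_\varepsilon(\Pi)$.

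\begin{theorem}[Sun {\cite[Theorems A and C]{Sun}}]\label{thm:sun}
If $0\neq u\in M_k$, the linear form $\omega\mapsto\lambda_k(\omega(w_0\otimes u))$ on $\HH(\Pi)$ is non-zero.
\end{theorem}

Sun states this at a single real or complex place, for all essentially tempered cohomological representations, and with no sign character in the integral. A sign character is absorbed by twisting $\Pi_{2,v}$. The exterior product of the local cocycles then gives the form stated here.

Let $k_1$ be the largest critical integer. Choose $0\neq u_{k_1}\in M_{k_1}$ and a cocycle $\omega$ whose class spans $\HH_\varepsilon(\Pi)$. For critical $k$ define
\begin{equation}\label{eq:uk}
u_k=D^{k_1-k}u_{k_1}\in M_k,\qquad p_k=\lambda_k\big(\omega(w_0\otimes u_k)\big).
\end{equation}

\begin{theorem}\label{thm:arch}
The number $p=(2\pi i)^{krm}p_k$ is non-zero and independent of the critical integer $k$.
\end{theorem}

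\begin{proof}
A cocycle relative to $\widetilde K^0$ is also one relative to $K^0$. If $k$ and $k+1$ are critical, Proposition \ref{prop:parts} and \eqref{eq:shift} therefore give
\[
p_k=\lambda_k\big(\omega(w_0\otimes Du_{k+1})\big)
=\lambda_k\big(D\,\omega(w_0\otimes u_{k+1})\big)
=(2\pi i)^{rm}p_{k+1}.
\]
By Theorem \ref{thm:sun}, $p_{k_1}\neq0$.
\end{proof}

\subsection{Cohomology and Galois actions}

For a neat compact open subgroup $K_f\subseteq G(\A_f)$, the $G(\QQ)$-module $M^\vee$ defines a local system on $S_{K_f}=G(\QQ)\backslash G(\A)/\widetilde K^0K_f$. Put
\[
H^d_c(M^\vee)=\varinjlim_{K_f}H^d_c(S_{K_f},M^\vee).
\]
The group $\pi_0(L)\times G(\A_f)$ acts on this space. Applying $\sigma$ to the coefficients gives an equivariant $\sigma$-linear bijection $\sigma:H^d_c(M^\vee)\to H^d_c(\cj M^\vee)$.

Cohomology with compact support is computed by rapidly decreasing forms \cite[\S5]{Borel}. Passing from Whittaker functions to cusp forms thus defines an equivariant map
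\[
c:\ \HH(\Pi)\otimes\Wh(\Pi_f)\to H^d_c(M^\vee).
\]
We use the standard fact that $c$ is an isomorphism onto the $\Pi_f$-isotypic submodule; see \cite[\S3.5]{Clozel}. (That there is no further contribution of $\Pi_f$ follows by Poincar\'e duality from Franke's theorem \cite[Theorem 18]{Franke}, multiplicity one, and the Jacquet--Shalika classification \cite[Theorem 4.4]{JS}.)

Consequently $\sigma$ maps the irreducible $G(\A_f)$-module $c(\HH_\varepsilon(\Pi)\otimes\Wh(\Pi_f))$ onto its analogue for $\cj\Pi$. By Schur's lemma, there is a generator $\omega'$ of $\HH_\varepsilon(\cj\Pi)$ such that
\begin{equation}\label{eq:schur}
\sigma\,c(\omega\otimes W)=c(\omega'\otimes\cj W)\qquad\text{for all }W\in\Wh(\Pi_f).
\end{equation}

Next let $\chi$ have finite order, and let $L_f\subseteq K_f\cap H(\A_f)$ be a compact open subgroup on which $\chi$ is trivial. The manifold $Y=H(\QQ)\backslash H(\A)/L^0L_f$ has dimension $d$ and is oriented by $w_0$. The map $Y\to S_{K_f}$ is proper \cite[Lemma 2.7]{Ash}. For $u\in M_k$ consider the function
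\[
f(h)=\chi(h)\,|h|^k\;h_\infty u=\chi(h)\,|h_f|^k\sgn(h_\infty)^k\;u,\qquad h\in H(\A).
\]
It is locally constant and satisfies $f(\gamma h)=\gamma f(h)$ for $\gamma\in H(\QQ)$. So it is a flat section of $M$ over $Y$. Using a $\QQ$-valued Haar measure on $H(\A_f)$, define the modular symbol
\[
I_{k,\chi,u}(\xi)=\vol(L_f)\int_Y\langle\xi,f\rangle,\qquad\xi\in H^d_c(M^\vee).
\]
It does not depend on $K_f$ or $L_f$. Integration over $Y$ is defined on $H^d_c(Y,\QQ)$, and $|h_f|^k\sgn(h_\infty)^k$ is rational. Hence
\begin{equation}\label{eq:symbol}
\sigma\big(I_{k,\chi,u}(\xi)\big)=I_{k,\cj\chi,\cj u}(\sigma\xi).
\end{equation}

\subsection{The global period relation}

\begin{theorem}\label{thm:global}
For each $\sigma\in\Aut(\CC)$ there is $b_\varepsilon(\sigma,\Pi)\in\CC^\times$ such that
\[
\sigma\big(L^*(k,\Pi,\chi)\big)=b_\varepsilon(\sigma,\Pi)\,L^*(k,\cj\Pi,\cj\chi)
\]
for all pairs $(k,\chi)$ of signature $\varepsilon$ with $k$ critical and $\chi$ of finite order.
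\end{theorem}

\begin{proof}
Let $W\in\Wh(\Pi_f)$, and let $\Phi$ be the $M^\vee$-valued cusp form with Whittaker function $\omega(w_0\otimes\cdot)\otimes W$. The differential form representing $c(\omega\otimes W)$ takes the value $h_\infty\Phi(h)$ on the left translate of $w_0$ by $h\in H(\A)$. For $u=u_k$, its pairing with $f(h)$ is $\chi(h)|h|^k\langle\Phi(h),u_k\rangle$. Since $\chi_\infty=\varepsilon\sgn^k$, formula \eqref{eq:unfold} and Theorem \ref{thm:arch} give
\begin{align*}
I_{k,\chi,u_k}\big(c(\omega\otimes W)\big)
&=C\,p_k\,e(k,\chi,W)\,L(\tfrac12+k,\Pi\otimes\chi)\\
&=C\,p\;e^*(k,\chi,W)\,L^*(k,\Pi,\chi),
\end{align*}
where $C\neq0$ depends only on $w_0$ and the measures.

By Lemma \ref{lem:D}, $\cj u_k=D^{k_1-k}\,\cj u_{k_1}$. Thus $\omega'$ and the $\cj u_k$ are data of the form \eqref{eq:uk} for $\cj\Pi$. The same formula holds for them, with a constant $p'\neq0$ independent of $k$ and $\chi$. Now \eqref{eq:schur}, \eqref{eq:symbol} and Lemma \ref{lem:finite} yield
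\[
\sigma(Cp)\,e^*(k,\cj\chi,\cj W)\,\sigma\big(L^*(k,\Pi,\chi)\big)
=Cp'\,e^*(k,\cj\chi,\cj W)\,L^*(k,\cj\Pi,\cj\chi).
\]
Choose $W$ so that the common factor is non-zero. The claim follows with $b_\varepsilon(\sigma,\Pi)=Cp'/\sigma(Cp)$.
\end{proof}

\section{Compatibility with Deligne's Conjecture}

To put Theorem \ref{thm:global} in the form predicted by Deligne, we absorb the constants $b_\varepsilon$ into periods.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\varepsilon$. Suppose first that $L^*(k,\Pi,\chi)=0$ for all $(k,\chi)$ of signature $\varepsilon$. By Theorem \ref{thm:global} the same holds for every conjugate $\Pi'$ of $\Pi$, and we take $\Omega_\varepsilon(\Pi')=1$.

Otherwise choose $(k_0,\chi_0)$ of signature $\varepsilon$ with $L^*(k_0,\Pi,\chi_0)\neq0$. For $a\in\QQ(\chi_0)$ and each conjugate $\Pi'$ put
\[
\Omega_\varepsilon(\Pi')=\sum_{\tau\in\Gal(\QQ(\chi_0)/\QQ)}\tau(a)\,L^*(k_0,\Pi',{}^\tau\chi_0).
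\]
Since the automorphisms $\tau$ are linearly independent over $\CC$, we can fix $a$ so that $\Omega_\varepsilon(\Pi)\neq0$. All the pairs $(k_0,{}^\tau\chi_0)$ have signature $\varepsilon$. Applying Theorem \ref{thm:global} term by term, we find
\[
\sigma\big(\Omega_\varepsilon(\Pi)\big)=b_\varepsilon(\sigma,\Pi)\,\Omega_\varepsilon(\cj\Pi).
\]
In particular $\Omega_\varepsilon(\cj\Pi)\neq0$. Dividing the identity of Theorem \ref{thm:global} by this one proves the equivariance.

Finally, if $\sigma$ fixes $\QQ(\Pi_1,\Pi_2,\chi)$ pointwise, then $\cj\Pi=\Pi$ and $\cj\chi=\chi$. Every such $\sigma$ therefore fixes $L^*(k,\Pi,\chi)/\Omega_\varepsilon(\Pi)$, so this number lies in $\QQ(\Pi_1,\Pi_2,\chi)$.
\end{proof}

\end{document}
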